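# Demand Bin Packing with Asymptotic Ratio below 1.35

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic polynomial-time algorithm for general 2D Demand Bin Packing with asymptotic approximation ratio 1 + ln(17/12) + ε, where 1 + ln(17/12) < 1.3484. The same algorithm uses at most (1 + ln(4/3) + ε)·OPT + polylog(T) bins, where T is the number of time slots and 1 + ln(4/3) < 1.2877. The main tool is a sweep that rounds a bin one task at a time, using the space saved on earlier tasks to round later ones.

## 1. Introduction

In 2D Demand Bin Packing, a bin is a timeline of T slots, each of capacity C. A task has an integer width and an integer height. It must occupy consecutive slots of one bin, and the total height in each slot may not exceed C. The goal is to minimize the number of bins.

### Previous results

Albers, Gálvez and Özdemir [1] introduced the problem. They gave a 3-approximation, gave 2-approximations for short tasks and for squares, and showed that any absolute ratio below 2 is NP-hard. They asked for a general 2-approximation and for asymptotic approximation algorithms.

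A December 2026 preprint [2] announces the tight absolute ratio 2. Its full text was not available to us, so we cannot say whether it also states an asymptotic bound. Nothing here depends on it.

The natural asymptotic benchmarks come from two related problems.

- For *geometric* two-dimensional bin packing, the ratio was improved from about 1.691 [3] to 1.526 [4], to 1.5 + ε [5], and to 1 + ln 1.5 + ε ≈ 1.405 [6], the best we know of. These bounds refer to the geometric optimum, which can exceed the demand optimum.
- For two-dimensional *vector* packing, the best ratio we know of is 4/3 + ε [7].

### New results

**Theorem 1.** For every ε > 0 there are a constant c and a deterministic polynomial-time algorithm that packs every instance of 2D Demand Bin Packing into at most

$$\min\Big\{\big(1+\ln\tfrac{17}{12}+\varepsilon\big)\mathrm{OPT}+c,\ \ \big(1+\ln\tfrac43+\varepsilon\big)\mathrm{OPT}+(2+\log_2T)^c\Big\}$$

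bins.

The first bound beats the factor 2 whenever OPT exceeds a constant. It also beats the ratio 1.405 that a complete transfer of the geometric results would give. The second bound gives a ratio below 1.288 whenever OPT is superpolylogarithmic in T. It also has the following consequence.

**Corollary 2.** A packing into (1 + ln(4/3) + ε)·OPT + O_ε(1) bins can be found in time 2^{polylog T} times a polynomial in the input size.

We do not know whether this last guarantee is attainable in polynomial time for arbitrary T.

The new ingredients are the sweep of Section 3 and the two rounding theorems of Sections 4 and 5. The other tools are adapted from earlier work:

- Linear grouping is from [8]. Rounding one side of a rectangle and then grouping the other is used in [5].
- Turning a rounding loss ρ into the ratio 1 + ln ρ follows [4, 6]. We use the iterated sampling of [7].
- The reduction in Section 7 uses standard container arguments, as in [9, 10].

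## 2. Preliminaries

Scale the bin to have timeline [0,1) and capacity 1. A schedule gives task i, of width wᵢ and height hᵢ, an interval [sᵢ, eᵢ) of length wᵢ. The *load* at a time is the total height of the active tasks. Task i *precedes* task j if eᵢ ≤ sⱼ.

Pairwise intersecting intervals have a common point. This gives:

> **(H)** If intervals are moved or resized so that disjoint ones stay disjoint, then tasks that are simultaneously active afterwards were simultaneously active before.

In particular, we may allow real start times, because they can be rounded down to multiples of 1/T.

The following lemma is proved in Section 7. Its O(·) terms hide absolute constants.

**Lemma 3.** For every small ε > 0 there is an integer Q with the following property. From an instance I we can compute in polynomial time an instance I′ such that:

1. all widths and heights in I′ are at least 1/Q, and all widths are multiples of 1/(QT);
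2. OPT(I′) ≤ (1 + O(ε))·OPT(I) + O(1);
3. any packing of I′ can be converted in polynomial time into a packing of I with O(ε·OPT(I) + 1) additional bins.

Until Section 7 we consider only instances satisfying item 1. Put

$$\delta=1/Q,\qquad k=Q^2,\qquad \gamma=\delta/k,\qquad U=Q^3T.$$

Let I be such an instance, with n tasks and optimum m. A bin holds at most k tasks, so n ≤ km. We may assume that m exceeds any given constant, since otherwise packing each task alone suffices.

A **(ρ, N)-rounding** of I is obtained as follows. For some integer d ≥ 1, take d copies of each task. Enlarge the copies so that at most N distinct sizes occur, and pack them into at most ρdm bins.

We also need a folklore colouring fact.

**Lemma 4.** A finite family of intervals can be coloured red and blue so that every point lying in at least two intervals lies in intervals of both colours.

*Proof.* Process the intervals by left endpoint. Give each new interval the colour opposite to that of an earlier interval reaching farthest to the right. Let i and j be the first two processed intervals that contain a given point. When j is processed, i is the only earlier interval reaching that point. Hence i and j receive different colours. ∎

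## 3. Grids, slots and sweeps

### Grids and slots

Fix η > 0. Let X₀, Y₀ ⊂ [0,1] be finite sets containing all multiples of γ in [0,1]. Given X_ℓ and Y_ℓ, put

$$N_\ell=|X_\ell|+|Y_\ell|,\qquad g_\ell=\lfloor \eta n/N_\ell\rfloor .$$

Let X_{ℓ+1} consist of:

- all numbers x ± x′ in [0,1] with x, x′ ∈ X_ℓ;
- every (g_ℓ + 1)-th entry of the sorted list of the n task widths.

Define Y_{ℓ+1} in the same way from Y_ℓ and the heights.

These grids are nested, and N_{ℓ+1} ≤ 2N_ℓ² + 2N_ℓ/η. At most g_ℓ tasks have their width strictly between two given consecutive points of X_{ℓ+1}. The same holds for heights and Y_{ℓ+1}.

From now on, "slot" refers to a rectangle. A **slot of level ℓ** for a task (w, h) is a rectangle (w′, h′) of one of two kinds:

- w ≤ w′ ∈ X_ℓ, and h′ is h rounded down to Y_{ℓ+1};
- h ≤ h′ ∈ Y_ℓ, and w′ is w rounded down to X_{ℓ+1}.

A task need not fit into its own slot. However, almost every task fits into the slot of another task.

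**Lemma 5.** Suppose b bins are feasibly packed with slots of level less than Λ, and all but e tasks own at least d of these slots. Then d copies of I can be enlarged to at most N_Λ² sizes and packed into b + d(e + Ληn) bins.

*Proof.* Treat the d copies separately, using a different slot of each non-exceptional task for each copy.

Consider the tasks whose slots are of the first kind, with a given level ℓ and a given width w′. Sort them by nondecreasing height. The j-th task fits into the slot of the (j + g_ℓ)-th task, since otherwise g_ℓ + 1 heights would lie strictly between consecutive points of Y_{ℓ+1}. So at most g_ℓ of these tasks remain unplaced. Slots of the second kind are treated symmetrically.

Each level therefore leaves at most N_ℓ g_ℓ ≤ ηn tasks unplaced. Enlarge each placed task to the slot it occupies. Enlarge each remaining task to size 1 × 1 and give it its own bin. ∎

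Each construction below treats a bin by a number of additions, subtractions, minima, maxima and roundings that is bounded in terms of k. It starts from X₀ and Y₀, and all intermediate grid values lie in [0,1]. Hence all its slots have level less than some **Λ = Λ(k), independent of η, X₀ and Y₀**. We fix this Λ and then take η = ε/(10kΛ).

A set of tasks is **roundable in width t** if its tasks have slots of level less than Λ that can be feasibly scheduled within [0,t]. If t = 1, we simply say *roundable*.

### The sweep

Let A be a set of tasks with a feasible schedule within [0,t], where t ∈ X₀. Call a task *final* if it precedes no task of A. Put ēᵢ = t for final tasks, and ēᵢ = eᵢ otherwise.

A **left sweep** visits the endpoints in time order. At equal times, ends come before starts, and remaining ties are broken in a fixed way. The sweep gives each task i a slot (w′ᵢ, h′ᵢ) and a new start time aᵢ.

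**At the start of i**, set

$$a_i=\max\big(\{0\}\cup\{a_j+w'_j: j\text{ precedes }i\}\big),$$

and declare i either *easy* or *hard*. It may be declared easy only if we supply a grid number w′ᵢ satisfying

$$w_i\le w'_i\le \bar e_i-a_i. \tag{1}$$

In that case, round its height down to obtain a slot of the first kind.

**At the end of a hard task i**, let h′ᵢ be the minimum of γ⌈hᵢ/γ⌉ and all numbers

$$1-\sum_{j\in E}h'_j,$$

where E ranges over sets of easy tasks such that E ∪ {i} is simultaneously active. These tasks have already started, and their heights were rounded down. Thus h′ᵢ is well defined and h′ᵢ ≥ hᵢ. Round wᵢ down to obtain a slot of the second kind.

By induction, aᵢ ≤ sᵢ and aᵢ + w′ᵢ ≤ ēᵢ for every task. A **right sweep** is a left sweep of the mirrored schedule.

**Lemma 6.** Fix a sweep of A, and let A′ ⊆ A. Suppose that whenever two hard tasks of A′ are active, the load of A′ is at most 1 − δ. Then A′ is roundable in width t.

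*Proof.* By symmetry, assume it is a left sweep. Start the slot of i at aᵢ. All precedences are preserved. By (H), any simultaneously active slots belong to a set E ⊆ A′ of tasks that were simultaneously active.

- If E contains no hard task, no height has increased.
- If E contains exactly one hard task i, the definition of h′ᵢ ensures feasibility.
- Otherwise the new load is at most 1 − δ + kγ = 1. ∎

There are two basic ways to make tasks easy.

**(E1)** A final task can be made easy by taking w′ᵢ = t − aᵢ.

**(E2)** Suppose O ⊆ A is closed under taking predecessors, and every task of O starts at time δ or later. Then all tasks of O can be made easy by taking w′ᵢ = γ⌈wᵢ/γ⌉. Indeed, aᵢ + w′ᵢ is the sum of the new widths along a chain in O that ends with i. This sum is at most eᵢ − δ + kγ = eᵢ.

## 4. Rounding with loss 4/3

**Theorem 7.** The instance I has a (4/3 + ε, N)-rounding with N ≤ (2 + log₂T)^{O(1)}. The exponent depends only on k and ε.

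*Proof.* Let Y₀ consist of the multiples of γ. Let X₀ consist of these multiples and all numbers 2ʲ/U ≤ 1 with j ≥ 0. Every point of every X_ℓ is then a multiple of 1/U.

Fix a bin B of an optimal packing. We claim that B has a left sweep and a right sweep such that **no task is hard in both**.

Begin with the two sweeps in which every task is hard. The left sweep gives each task a start aᵢ ≤ sᵢ. The right sweep gives it an end bᵢ ≥ eᵢ. Both are grid numbers. Suppose i is hard in both sweeps, and put

$$\mu=b_i-a_i-w_i=(s_i-a_i)+(b_i-e_i).$$

By symmetry, assume sᵢ − aᵢ ≥ μ/2. Since μ is a nonnegative multiple of 1/U, there is a number μ′ ∈ X₀ with μ/2 ≤ μ′ ≤ μ. The grid number w′ᵢ = bᵢ − aᵢ − μ′ satisfies

$$w_i\le w'_i\le w_i+\mu/2\le e_i-a_i.$$

Thus (1) holds. Redo the left sweep as follows: keep everything computed before the start of i, make i easy using w′ᵢ, and make all subsequently starting tasks hard.

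Record each sweep as a binary string, listing the tasks in the order in which it visits their starts and writing 1 for easy. The step above increases one string lexicographically and leaves the other unchanged. So the process stops after at most 2^{k+1} steps. This proves the claim, with all levels bounded in terms of k.

Apply Lemma 4 separately to the hard tasks of the two sweeps. We obtain four pairwise disjoint colour classes D₁, …, D₄. Whenever two hard tasks of a sweep are active, each of its two colour classes contains an active task, and that task has height at least δ. By Lemma 6, each set B ∖ Dⱼ is roundable.

Every task of B belongs to at least three of these four sets. Apply Lemma 5 with b = 4m, d = 3 and e = 0. The number of bins is at most 4m + 3Ληkm ≤ 3(4/3 + ε)m. The bound on N follows from N₀ = O(1/γ + log U) and the recurrence for N_ℓ. ∎

## 5. Rounding to constantly many sizes with loss 17/12

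We now avoid the powers of two in X₀.

**Lemma 8.** If A can be scheduled in width t ∈ X₀, then it has three subsets that are roundable in width t and together contain every task at least twice.

*Proof.* Make the final tasks easy by (E1), and colour the other tasks by Lemma 4. By Lemma 6, deleting either colour class leaves a set that is roundable in width t.

For the third set, delete all final tasks. The others end by time t − δ. After mirroring, (E2) makes all of them easy. ∎

The next lemma recovers the factor 4/3, except on a set Z of tasks confined to the centre of the bin.

**Lemma 9.** Every feasible bin B has a subset Z with the following properties.

1. There are four roundable subsets of B that together contain every task of Z at least twice and every other task at least three times.
2. If Z ≠ ∅, there are a number u < 1/2 and a set F ⊆ B ∖ Z such that:
   - B ∖ F is roundable;
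   - F has total height at most 1, and all its widths are at most u;
   - Z can be scheduled in width 1 − 2u.

The sets Z and F and the number u do not depend on the grids.

*Proof.* A *column* is a maximal set of simultaneously active tasks. Let K₁, …, K_q be the columns in time order. Each task lies in an interval of columns. By maximality, each column is the first column of some task and the last column of some task. The tasks without predecessors form K₁, and the final tasks form K_q.

If q = 1, then B is roundable by (E1), and we take Z = ∅. Assume q > 1, and put

$$F=K_1\setminus K_q,\qquad F'=K_q\setminus K_1,\qquad M=B\setminus(K_1\cup K_q).$$

Let f be a task of F that ends last. Write u for its end and p for the index of its last column. Let f′ be a task of F′ that starts first. Write v for its start and r for the index of its first column. Mirroring if necessary, assume u ≤ 1 − v. Define

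- R: the tasks of M whose first column has index greater than p;
- L: the tasks of M whose last column has index less than r;
- W = M ∖ (L ∪ R), and Z = L ∩ R.

**Property 2.** The tasks of Z lie within [u,v]. If Z ≠ ∅, then u < v. Hence u < 1/2 and v − u ≤ 1 − 2u. The tasks of F lie in one column and have widths at most u.

In B ∖ F, the tasks of K₁ ∩ K_q are easy by (E1), and all other tasks are easy by (E2). Thus B ∖ F is roundable.

**Property 1: reduction to a covering statement.** We will construct M₁, …, M₄ ⊆ M such that:

- (a) M₁ meets every column K_c with c > p that contains two tasks of M;
- (b) M₂ meets every column that contains two tasks of R;
- (c) M₃ meets every column K_c with c < r that contains two tasks of M;
- (d) M₄ meets every column that contains two tasks of L;
- (e) each task of Z lies in at most two of these sets, and each other task in at most one.

Given these sets, put

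$$D_1=\{f\}\cup M_1,\qquad D_2=(F\setminus\{f\})\cup M_2,$$
$$D_3=\{f'\}\cup M_3,\qquad D_4=(F'\setminus\{f'\})\cup M_4.$$

We show that each B ∖ Dⱼ is roundable. By Lemma 6, it suffices to sweep B ∖ Dⱼ so that Dⱼ meets every column of B containing two hard tasks.

For D₁, make the tasks of K_q easy. Columns up to K_p contain f. In later columns all hard tasks belong to M, so (a) applies.

For D₂, again make the tasks of K_q easy. The tasks of M ∖ R start at time δ or later. They are closed under predecessors in B ∖ D₂, because neither f nor a task of R precedes any of them. So (E2) makes them easy. The hard tasks now lie in {f} ∪ R. Since f shares no column with R, (b) applies.

The arguments for D₃ and D₄ are mirror images. Together with (e), this gives property 1.

**Construction of M₁, …, M₄.** Call K_c a *middle column* if p < c < r. A *tiling* is a set of tasks whose column intervals are pairwise disjoint and whose union is an interval of columns. When applying Lemma 4 to column intervals, we may require a given tiling to be red: merge it into a single interval before colouring.

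There is a tiling P ⊆ R that begins at K_{p+1} and covers all middle columns. To construct it, repeatedly choose a task whose first column is the first uncovered middle column. Such a task belongs to R. Symmetrically, a tiling P⁻ ⊆ L covers all middle columns. If there are no middle columns, take both tilings empty.

Colour R by Lemma 4 with P red, and let M₂ be the blue class. In each of the following cases we also colour L by Lemma 4 and let M₄ be the blue class. This ensures (b) and (d).

*Case 1: every column after K_p that meets W also meets P.* Colour L with P⁻ red, and put

$$M_1=\operatorname{red}(R),\qquad M_3=W\cup\operatorname{red}(L).$$

A column after K_p that misses P contains no task of L ∪ W. This gives (a). A column before K_r that misses P⁻ ∪ W contains no task of R ∪ W. This gives (c). Condition (e) is immediate.

*Case 2: some column after K_p meets W but not P.* Let x be a task of W that ends last. Then x lies in every column after K_p that meets L ∪ W ∪ P. Hence (a) holds for

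$$M_1=\{x\}\cup(\operatorname{red}(R)\setminus P).$$

Construct a tiling P′ ⊆ L as follows. If no column contains both x and a task of L, let P′ be empty. Otherwise let c₀ be the index of the first such column, and begin with a task of L in that column. As long as possible, append a task of L whose first column immediately follows the last covered column. Let c₁ > c₀ be the index of the first column after P′.

Colour L with P′ red, and put

$$M_3=P\cup(W\setminus\{x\})\cup\operatorname{red}(L).$$

Suppose (c) fails for K_c. Since P covers the middle columns, c ≤ p. Thus K_c ∩ M consists of x and exactly one task of L. It follows that c ≥ c₀. As K_c misses P′, we have c ≥ c₁.

Choose a task y whose first column has index c₁. Since 1 < c₁ ≤ min(p, r − 1), it belongs to M ∖ R. It does not belong to L, because P′ could not be extended. Hence y ∈ W. Also y ≠ x, because x already lies in column c₀. Every task of W extends at least to column r, so y ∈ K_c ∩ M₃. This contradiction proves (c).

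Finally, M₁, M₂ and P ∪ (W ∖ {x}) are pairwise disjoint subsets of R ∪ W. The two colour classes of L are also disjoint. This proves (e). ∎

**Theorem 10.** The instance I has a (17/12 + ε, N)-rounding, where N depends only on k and ε.

*Proof.* We give almost every task twelve slots, using at most seventeen bins for each optimal bin.

For an optimal bin with Z = ∅, take each of the four sets of Lemma 9 four times. This uses sixteen bins.

Number the other optimal bins B₁, …, B_{m′} so that u₁ ≤ … ≤ u_{m′}. Let Fⱼ and Zⱼ be their sets from Lemma 9. Put g = ⌈ηm⌉, and for g < j ≤ m′ define

$$t_j=u_{g\lfloor (j-1)/g\rfloor}.$$

Then u_{j−g} ≤ tⱼ ≤ uⱼ, and the numbers tⱼ take at most 1/η distinct values. Let Y₀ consist of the multiples of γ. Let X₀ consist of these multiples and all numbers tⱼ and 1 − 2tⱼ.

The set F_{j−g} is roundable in width tⱼ: start all its tasks at 0 and use (E1). The set Zⱼ can be scheduled in width 1 − 2tⱼ. For each j, create:

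- eight bins, by taking each of the four sets of Lemma 9 twice;
- six bins, each holding the slots of Bⱼ ∖ Fⱼ;
- if j > g, three more bins. Each holds one of the three subsets of Zⱼ from Lemma 8 in width 1 − 2tⱼ, followed by two copies of F_{j−g}, each in width tⱼ.

Apart from Zⱼ for the first g indices and Fⱼ for the last g indices, tasks receive at least the following numbers of slots.

| Task | First group | Second group | Third group | Total |
|---|---|---|---|---|
| in some Zⱼ | 4 | 6 | 2 | 12 |
| in some Fⱼ | 6 | 0 | 6 | 12 |
| any other task of some Bⱼ | 6 | 6 | 0 | 12 |

Apply Lemma 5 with b ≤ 17m, d = 12 and e ≤ 2gk. For m ≥ 1/η we have e + Ληn ≤ (4 + Λ)kηm ≤ εm. Since N₀ is bounded in terms of k and ε, so is N_Λ². ∎

## 6. The algorithm

The algorithm does not compute a rounding. Roundings are used only in its analysis.

A *configuration* is a nonempty set of tasks that fits into one bin. It has at most k tasks. By (H), it has a feasible schedule in which every start time is a sum of task widths. All configurations can therefore be listed in polynomial time.

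For S ⊆ I, let LP(S) be the optimum of

$$\min\sum_G x_G\qquad\text{subject to}\qquad\sum_{G\ni i}x_G=1\ \ (i\in S),\qquad x\ge0,$$

where G ranges over the configurations contained in S. Clearly LP(S) ≤ m.

Fix a small θ > 0, and put J = ⌈θ⁻¹ ln(1/θ)⌉.

1. Set S₀ = I.
2. For j = 0, …, J − 1, solve LP(Sⱼ). Select each configuration G with probability θx_G, pairwise independently. Open a bin for each selected configuration, keeping only one occurrence of each task. Let S_{j+1} be the set of tasks still unpacked.
3. Pack each task of S_J alone.

**Lemma 11.** Let θ be sufficiently small in terms of k and ε. If I has a (ρ, N)-rounding with ρ ≥ 1, then the expected number of bins is at most (1 + ln ρ + ε)m + O_{k,θ}(N).

*Proof.* Fix such a rounding, with d copies. For each size σ that occurs, let π_σ(i) be the fraction of the copies of i that were enlarged to σ. Extend π_σ additively to sets. For 0 < λ ≤ 1, put

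$$\Delta(S,\lambda)=\sum_\sigma\big(\pi_\sigma(S)-\lambda\pi_\sigma(I)\big)^+.$$

**Bounding the residual LP.** We first prove

$$\mathrm{LP}(S)\le\lambda\rho m+\Delta(S,\lambda)+kN. \tag{2}$$

Let H_σ = max{π_σ(S), λπ_σ(I)}. Give each bin of the rounding weight λ/d. Independently fill each rectangle of size σ with task i ∈ S with probability π_σ(i)/H_σ, leaving it empty with the remaining probability.

The rectangles of size σ have total weight λπ_σ(I). Hence each task is placed with expected weight at most 1. The sum of these expected weights is

$$\sum_\sigma\min\{\pi_\sigma(S),\lambda\pi_\sigma(I)\}=|S|-\Delta(S,\lambda).$$

A rectangle of size σ repeats a task placed elsewhere in its bin with probability at most k/H_σ. Deleting repetitions therefore loses expected weight at most k for each size. Average the resulting configurations over all outcomes, and make up the missing coverage with singletons. This proves (2).

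**Tracking the residual sets.** Put λⱼ = (1 − θ)ʲ and Δⱼ = Δ(Sⱼ, λⱼ). Condition on Sⱼ. For i ∈ Sⱼ, let νᵢ be the number of selected configurations that contain i. Then

$$\mathbb E\,\nu_i=\theta,\qquad \mathbb E\binom{\nu_i}{2}\le\frac{\theta^2}{2},\qquad \mathbf 1[\nu_i=0]\le1-\nu_i+\binom{\nu_i}{2}.$$

Let V_σ be the sum of π_σ(G) over the selected configurations G. Its mean is θπ_σ(Sⱼ). Since π_σ(G) ≤ k, its variance is at most θkπ_σ(I). Moreover,

$$\pi_\sigma(S_{j+1})\le(1-\theta)\pi_\sigma(S_j)+|V_\sigma-\mathbb EV_\sigma|+\sum_{i\in S_j}\pi_\sigma(i)\binom{\nu_i}{2}.$$

Subtract λ_{j+1}π_σ(I), take positive parts and sum over σ. By Cauchy–Schwarz,

$$\mathbb E\Delta_{j+1}\le(1-\theta)\,\mathbb E\Delta_j+\sqrt{\theta kNn}+\frac{\theta^2n}{2}\le(1-\theta)\,\mathbb E\Delta_j+\theta^2n+\frac{kN}{\theta}.$$

As Δ₀ = 0, we obtain EΔⱼ ≤ θn + kN/θ² for all j.

**Counting bins.** The expected number of bins is at most θ Σ_{j<J} E LP(Sⱼ) + E|S_J|. By (2) and LP(Sⱼ) ≤ m,

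$$\mathrm{LP}(S_j)\le m\min\{1,\rho\lambda_j\}+\Delta_j+kN.$$

Also |S_J| ≤ θn + Δ_J, because λ_J ≤ θ. Splitting the following sum at j = ⌈(ln ρ)/θ⌉ gives

$$\theta\sum_{j\ge0}\min\{1,\rho\lambda_j\}\le\ln\rho+\theta+1.$$

Using n ≤ km, the expected number of bins is at most

$$(1+\ln\rho+\theta)m+O(\ln(1/\theta))\cdot\big(\theta km+kN/\theta^2\big).$$

A sufficiently small θ gives the claim. ∎

**Derandomization.** In each round we can construct a pairwise independent distribution with polynomial support, following Koller and Megiddo [11]. Add the selection variables one at a time, each independent of the previous ones. After each addition, replace the distribution by a basic feasible solution of the linear system that fixes its total mass and its first and second moments. This keeps the support size and bit length polynomial.

There are constantly many rounds. We can therefore enumerate all outcomes and return the best packing, which is at least as good as the expectation.

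**Proof of Theorem 1.** Apply Lemma 3 and run the derandomized algorithm on I′. Lemma 11 applies both to the rounding of Theorem 7 and to that of Theorem 10. Convert the packing back to I and rescale ε. ∎

**Proof of Corollary 2.** If I′ has at most k(2 + log₂T)^c/ε tasks, solve it exactly by dynamic programming over subsets. Otherwise the polylogarithmic additive term is at most ε·OPT(I′), and the algorithm above suffices. ∎

## 7. Proof of Lemma 3

We use two standard consequences of the analysis of Next-Fit Decreasing Height [12]. Both produce geometric packings, which are also feasible demand schedules.

- Rectangles with sides at most 1 and total area A can be packed into O(A + 1) unit bins.
- Rectangles with sides at most β < τ can be packed into τ × τ boxes so that every box except the last contains area at least (τ − β)².

In this section I is the original instance and m = OPT(I). Assume that 1/ε ≥ 2 is an integer.

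### Parameters

For α ≤ ε with 1/α an integer, the construction below produces at most K(α, ε) containers per bin. Choose τ = τ(α) ≤ min{α, ε/K(α, ε)} with 1/τ an integer, and put β(α) = εατ.

Consider the sequence α₀ = ε, α_{j+1} = β(αⱼ). Each task has a side in at most two of the ranges (α_{j+1}, αⱼ]. So for some j < 1/ε, the tasks with a side in this range have total area at most 2ε·area(I) ≤ 2εm. Pack these tasks separately into O(εm + 1) bins, and fix the corresponding α, τ and β.

Every remaining task is of one of four types:

- *large*: w > α and h > α;
- *flat*: w > α and h ≤ β;
- *thin*: w ≤ β and h > α;
- *small*: w ≤ β and h ≤ β.

Let φ(x) be the total height of flat tasks of width at least x. Let ψ(y) be the total width of thin tasks of height at least y. Both are at most m/α. Let A be the total area of the small tasks.

### The instance I′

Keep the large tasks, and combine the others as follows.

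- Sort the flat tasks by nonincreasing width, and group them greedily into *stacks* of height at most τ. Replace each stack by a task of height τ, as wide as its widest member.
- Symmetrically, combine the thin tasks into *rows* of width τ.
- Pack the small tasks into τ × τ *boxes*, and treat each box as a task.

Let Q be a common multiple of the finitely many possible values of 1/τ. Items 1 and 3 of the lemma follow.

Every stack except the last is filled to height more than τ − β, and the analogous statement holds for rows. Since β/τ = εα, for all x and y:

- stacks of width at least x have total height at most φ(x) + O(εm + 1);
- rows of height at least y have total width at most ψ(y) + O(εm + 1);
- boxes have total area at most A + O(εm + 1).

To prove item 2, we create room for these objects in an optimal packing of I.

### Containers for flat tasks

Divide each bin into windows of length α. A flat task cannot both start and end in one window. Within a window, the flat load is therefore a constant plus E(t) + S(t). Here E is the nonincreasing load of the tasks ending in the window, and S is the nondecreasing load of those starting in it.

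Place breakpoints at the window boundaries, at the endpoints of large tasks, and wherever ⌊E/(εα)⌋ or ⌊S/(εα)⌋ changes. There are O(1/(εα²)) breakpoints per bin. Call the intervals between them *cells*. On each cell, E and S vary by less than εα.

In each window, discard height εα from the flat tasks ending there, taking the latest-ending ones first. Slice a task horizontally if necessary, and discard everything if less than εα is available. Do the same for the earliest-starting tasks among those starting there. The total height discarded is at most 2εm.

Extend each remaining slice outwards to the nearest breakpoints. On a cell, the new load of the ending tasks is at most (sup E − εα)⁺ ≤ inf E. The same holds for S. Thus the load nowhere exceeds its original value.

Merge slices with the same extended interval into one *flat container*. Over all bins, flat containers of width at least x have total height at least φ(x) − 2εm. The combined load of large tasks and flat containers is constant on each cell.

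### Containers for thin and small tasks

Round the heights of thin tasks down to O(1/(εα)) values, each at least α. Choose these values as quantiles weighted by width, so that ψ(y) decreases by at most εm for every y.

At most 1/α thin tasks are active at any time. Their rounded heights therefore form one of a number of multisets bounded in terms of α and ε.

For each cell and each multiset, reserve a subinterval whose length is the total time for which that multiset is active in the cell. These subintervals partition the cell. On each of them, place one *thin container* for each member of the multiset, and one *small container* using all remaining capacity.

The resulting schedule is feasible, and the number of containers per bin is at most some K(α, ε). Thin containers of height at least y have total width at least ψ(y) − εm. Small containers have total area at least A.

### Filling the containers

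Cut flat containers into places of height τ, thin containers into places of width τ, and small containers into τ × τ places. Each container loses at most 2τ in height, width or area, respectively. Each total loss is thus at most 2K(α, ε)τm ≤ 2εm.

For every x, the number of stacks of width at least x now exceeds the number of places of width at least x by at most O(εm + 1)/τ. Set aside that many of the widest stacks. The rest can be matched to places in sorted order. Treat the rows symmetrically. All but O(εm + 1)/τ² boxes also receive places.

The objects set aside have total area O(εm + 1), so they fit into O(εm + 1) further bins. This proves item 2. ∎
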